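\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\sg}{\theta^{\lambda}}
\newcommand{\ula}{\overline{\theta}^{\lambda}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short convergence proof for stochastic gradient Langevin dynamics
with dependent data and a logconcave target}
\author{Claude}
\date{Autonomous unpublished manuscript}
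\maketitle

\begin{abstract}
We consider stochastic gradient Langevin dynamics with step size $\lambda$, driven by a
dependent data stream, when the gradient estimator is Lipschitz and strongly monotone.
Barkhagen, Chau, Moulines, R\'asonyi, Sabanis and Zhang proved that, for conditionally
$L$-mixing data and every even $p\geq4$, the algorithm stays within $L^2$-distance
$C(p)\lambda^{1/2-1/p}$ of its exact-gradient version at all times. We give an elementary
proof of about one page. It expands the squared error and treats the cross term by writing
the error as the sum of its increments. The argument covers the same range of step sizes,
yields the optimal exponent $1/2$, and uses only unconditional mixing coefficients of order
two. Its constant involves neither the initial value nor, explicitly, the dimension. A bound
on the Wasserstein-2 distance to the target follows.
\end{abstract}

\section{Introduction}\label{sec:intro}

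Langevin algorithms produce approximate samples from a probability law of the form
\[
\pi(\rmd\theta)\propto\rme^{-U(\theta)}\,\rmd\theta,\qquad\theta\in\R^d,
\]
where the potential $U$ is continuously differentiable. Write $h:=\nabla U$. For the
potentials considered below, $\pi$ is the invariant law of the diffusion
\begin{equation}\label{eq:sde}
\rmd Y_t=-h(Y_t)\,\rmd t+\sqrt2\,\rmd B_t
\end{equation}
driven by a Brownian motion $B$ in $\R^d$, see \cite{rt,dm}. An Euler step of length
$\lambda>0$ turns \eqref{eq:sde} into the unadjusted Langevin algorithm (ULA),
\begin{equation}\label{eq:ula}
\ula_0:=\theta_0,\qquad
\ula_n:=\ula_{n-1}-\lambda h(\ula_{n-1})+\sqrt{2\lambda}\,\xi_n,\quad n\geq1,
\end{equation}
in which the $\xi_n$ are independent standard Gaussian vectors. For strongly convex $U$ its
error is well understood \cite{dal,dk,dm}.

Suppose now that $h$ is accessible only through data. That is, we are given an $\R^m$-valued
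process $(X_n)_{n\in\N}$, adapted to a filtration $(\cG_n)_{n\in\N}$, and a function
$H:\R^d\times\R^m\to\R^d$ with
\begin{equation}\label{eq:unbiased}
\E[H(\theta,X_n)]=h(\theta),\qquad\theta\in\R^d,\ n\geq1.
\end{equation}
Substituting this estimator into \eqref{eq:ula} gives the stochastic gradient Langevin
dynamics (SGLD) of \cite{wt},
\begin{equation}\label{eq:sgld}
\sg_0:=\theta_0,\qquad
\sg_n:=\sg_{n-1}-\lambda H(\sg_{n-1},X_n)+\sqrt{2\lambda}\,\xi_n,\quad n\geq1.
\end{equation}
Condition \eqref{eq:unbiased} and the mutual independence of $\theta_0$, $(\xi_n)_{n\geq1}$ and
$\cG_\infty$ are standing hypotheses. The data need not be stationary or Markovian.

When the data are dependent, $\sg_{n-1}$ carries information about $X_n$, and
\eqref{eq:unbiased} no longer makes the gradient error a martingale difference. Barkhagen,
Chau, Moulines, R\'asonyi, Sabanis and Zhang overcame this for conditionally $L$-mixing data
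and Lipschitz, strongly monotone $H$. Their main result, \cite[Theorem~3.5]{bcmrsz}, is the
estimate
\begin{equation}\label{eq:old}
\sup_{n\in\N}\|\sg_n-\ula_n\|_2\leq C_0(p)\,\lambda^{\frac12-\frac1p},\qquad p=4,6,8,\dots
\end{equation}
Its proof restarts ULA on blocks of length $\lfloor1/\lambda\rfloor$ and relies on high
moments of both schemes and on a maximal inequality for conditionally $L$-mixing processes.
Later work on non-convex potentials \cite{nonconvex,zl} gives Wasserstein-1 bounds, again by
way of auxiliary processes and restarts.

Our purpose is to prove \eqref{eq:old} directly, and with $\lambda^{1/2}$ on the right-hand
side. The idea is as follows. Monotonicity of $H$ lets us evaluate the gradient noise at the
ULA iterate, which is independent of the data. What remains is the covariance of this noise
with the current error. That error is a sum of past increments, each of size $O(\lambda)$ in
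$L^2$ because the Gaussian terms cancel. The increment made $\tau$ steps ago contributes at
most $O(\lambda)$ times the mixing coefficient at lag $\tau$. Summing over $\tau$ gives a
covariance of order $\lambda$, and from there one concludes as for independent data.

Section~\ref{sec:mixing} introduces the mixing coefficients. Section~\ref{sec:results} states
the results and relates the method to earlier ones. The proofs occupy
Section~\ref{sec:proofs}. Appendix~\ref{sec:app} reproves a known bound for ULA, which is
needed only to pass from the main theorem to the target $\pi$.

\paragraph{Notations and conventions.} We write $\N=\{0,1,\dots\}$, and $\ps{\cdot}{\cdot}$,
$\|\cdot\|$ for the Euclidean scalar product and norm. For a random vector $V$, put
$\|V\|_2:=(\E\|V\|^2)^{1/2}$. The Wasserstein distance $W_2(\mu,\nu)$ is the minimum of
$\|V-V'\|_2$ over all pairs with $\Law(V)=\mu$ and $\Law(V')=\nu$. We repeatedly use that
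$u_n\leq(1-\delta)u_{n-1}+b$ for all $n\geq1$, with $0<\delta\leq1$ and $b\geq0$, implies
$u_n\leq(1-\delta)^nu_0+b/\delta$. Results of \cite{bcmrsz} are numbered as in its arXiv
version.

\section{$L$-mixing}\label{sec:mixing}

The notion of $L$-mixing is due to Gerencs\'er \cite{ger}, and its conditional version to Chau,
Kumar, R\'asonyi and Sabanis \cite{ckrs}. Only the second-order coefficients of the original
notion are needed here. Let $(\cG_n^+)_{n\in\N}$ be a decreasing sequence of sigma-fields, with
$\cG_n^+$ independent of $\cG_n$ for each $n$.

\begin{definition}\label{def:mixing}
For a square-integrable process $(X_n)_{n\in\N}$ adapted to $(\cG_n)_{n\in\N}$, set
\[
\gamma(\tau):=\sup_{n\geq\tau}\big\|X_n-\E[X_n\mid\cG^+_{n-\tau}]\big\|_2,\quad\tau\in\N,
\qquad\Gamma:=\sum_{\tau=0}^\infty\gamma(\tau).
\]
\end{definition}

\begin{remark}\label{rem:compare}
In \cite{bcmrsz}, $\cG_0$ is trivial and the data are conditionally $L$-mixing. This requires,
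among other things, that the $X_n$ have bounded moments of all orders and that
$\mathcal{C}_{2,1}(X):=\sup_j\E[\Gamma_2^j(X)]$ be finite, where $\Gamma_2^j(X)$ is a
coordinatewise version of $\Gamma$ computed conditionally on $\cG_j$. The term $j=0$ alone
controls $\Gamma$, since
\[
\Gamma\leq\sum_{i=1}^m\sum_{\tau=0}^\infty\sup_{n\geq\tau}
\big\|X^i_n-\E[X^i_n\mid\cG^+_{n-\tau}]\big\|_2=\Gamma_2^0(X)\leq\mathcal{C}_{2,1}(X).
\]
\end{remark}

\begin{example}
The standard example is a linear process $X_n=\sum_{k\geq0}b_k\varepsilon_{n-k}$ whose
innovations are i.i.d., centred and of unit variance. With $\cG_n=\sigma(\varepsilon_j,\,j\leq n)$
and $\cG_n^+=\sigma(\varepsilon_j,\,j>n)$ one finds $\gamma(\tau)^2=\sum_{k\geq\tau}b_k^2$. Thus
$\Gamma<\infty$ if $b_k=O(k^{-\beta})$ for some $\beta>3/2$, whether or not the innovations
have higher moments.
\end{example}

\section{Assumptions and main results}\label{sec:results}

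\subsection{Dependent data}

\begin{assumption}\label{as:mix}
The random vectors $\theta_0$ and $X_n$, $n\in\N$, are square-integrable, and $\Gamma<\infty$.
\end{assumption}

\begin{assumption}\label{as:lip}
For some $L_1,L_2>0$ and all $\theta,\theta'\in\R^d$, $x,x'\in\R^m$,
\[
\|H(\theta,x)-H(\theta',x')\|\leq L_1\|\theta-\theta'\|+L_2\|x-x'\|.
\]
\end{assumption}

\begin{assumption}\label{as:mon}
For some $a>0$ and all $\theta,\theta'\in\R^d$, $x\in\R^m$,
\[
\ps{\theta-\theta'}{H(\theta,x)-H(\theta',x)}\geq a\|\theta-\theta'\|^2.
\]
\end{assumption}

The hypotheses of \cite[Theorem~3.5]{bcmrsz} imply these three, with the same $a$, $L_1$ and
$L_2$. For the first, see Remark~\ref{rem:compare}. The second is obtained by adding up the
coordinatewise Lipschitz bounds imposed there, and the third is unchanged. We also keep the
same range of step sizes,
\[
0<\lambda<\bar\lambda:=\frac{2}{a+L_1}.
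\]
Since $a\leq L_1$, we have $0<a\lambda<1$ in this range.

We need one textbook fact, the contractivity of a gradient step. Let $u:=\theta-\theta'$ and
$v:=h(\theta)-h(\theta')$. Taking expectations in Assumptions~\ref{as:lip} and~\ref{as:mon}
shows that $U$ is $a$-strongly convex with $L_1$-Lipschitz gradient. For such a function
$\|v\|\geq a\|u\|$ and, by \cite[Theorem~2.1.12]{nes},
$(a+L_1)\ps{u}{v}\geq aL_1\|u\|^2+\|v\|^2$. Consequently, for $0<\lambda<\bar\lambda$,
\begin{equation}\label{eq:contr}
\|u-\lambda v\|^2\leq(1-\lambda\bar\lambda aL_1)\|u\|^2-\lambda(\bar\lambda-\lambda)\|v\|^2
\leq(1-a\lambda)^2\|u\|^2.
\end{equation}
This concerns $h$ only. The maps $H(\cdot,x)$ are not required to be gradients.

The following variant of \cite[Example~3.4]{bcmrsz} indicates which bound to aim for.

\begin{example}\label{ex:sharp}
Take $d=m=1$ and $H(\theta,x)=a\theta+L_2x$. Let the $X_n$ be i.i.d., centred and
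square-integrable, with $\cG_n=\sigma(X_j,\,j\leq n)$ and $\cG_n^+=\sigma(X_j,\,j>n)$. Then
$\Gamma=\gamma(0)=\|X_1\|_2$ and $\sg_n-\ula_n=-\lambda L_2\sum_{k=1}^n(1-a\lambda)^{n-k}X_k$,
so that
\[
\sup_{n\in\N}\|\sg_n-\ula_n\|_2=L_2\Gamma\sqrt{\frac{\lambda}{a(2-a\lambda)}}
\geq\frac{L_2\Gamma}{\sqrt2}\sqrt{\frac{\lambda}{a}}.
\]
\end{example}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:mix}, \ref{as:lip} and~\ref{as:mon}, for every $0<\lambda<\bar\lambda$,
\begin{equation}\label{eq:main}
\sup_{n\in\N}\|\sg_n-\ula_n\|_2\leq C_0\sqrt\lambda,\qquad
C_0:=\frac{2L_2\Gamma}{\sqrt a}\Big(1+\frac{L_1}{a}\Big).
\end{equation}
If $\lambda\leq a/(4L_1^2)$, the left-hand side is at most $4L_2\Gamma\sqrt{\lambda/a}$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-main}.
\end{proof}

As $\lambda^{1/2}\leq\bar\lambda^{1/p}\lambda^{1/2-1/p}$, Theorem~\ref{thm:main} gives
\eqref{eq:old} for all $p$ and all $\lambda<\bar\lambda$, with $C_0(p)=\bar\lambda^{1/p}C_0$.
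By Remark~\ref{rem:compare}, $\Gamma$ may be replaced by $\mathcal{C}_{2,1}(X)$ in this
constant. This is the full statement of \cite[Theorem~3.5]{bcmrsz}. We next record the
consequence for sampling.

\begin{theorem}\label{thm:sampling}
Under Assumptions~\ref{as:mix}, \ref{as:lip} and~\ref{as:mon}, put
$w_0:=W_2(\Law(\theta_0),\pi)$ and $C_1:=C_0+2L_1\sqrt d/a$. For $0<\lambda<\bar\lambda$ and
$n\in\N$,
\begin{equation}\label{eq:w2}
W_2(\Law(\sg_n),\pi)\leq w_0\,\rme^{-a\lambda n}+C_1\sqrt\lambda.
\end{equation}
In particular, let $c_1:=(2C_1)^{-2}$ and $c_2:=(1+\ln(1+2w_0))/(ac_1)$. For any $\kappa\geq0$
and $0<\epsilon\leq\rme^{-1}$, the conditions
\begin{equation}\label{eq:tuning}
\lambda=c_1\epsilon^{2+\kappa}<\bar\lambda,\qquad
n\geq\frac{c_2}{\epsilon^{2+\kappa}}\ln(1/\epsilon)
\end{equation}
ensure that $W_2(\Law(\sg_n),\pi)\leq\epsilon$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-sampling}.
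\end{proof}

For $\kappa>0$ this is \cite[Theorem~3.6]{bcmrsz}, and the endpoint $\kappa=0$ is now included.
Like the constant constructed in that paper, $c_2$ depends on the initial value. We do not
revisit \cite[Theorem~3.10]{bcmrsz}, a separate result for independent data under different
hypotheses.

\subsection{Discussion}\label{sec:discussion}

\paragraph{Rate of convergence.} By Example~\ref{ex:sharp}, the exponent in \eqref{eq:main}
cannot be raised, and the bound for $\lambda\leq a/(4L_1^2)$ is optimal up to the factor
$4\sqrt2$. The distance between the laws can be smaller than the distance between the coupled
iterates. For independent data, Paulin and Whalley \cite{pw} obtain a $W_2$-bias of order
$\lambda$ from fourth moments of the gradient noise. They also show that $\sqrt\lambda$ is the
right order uniformly over noise laws of a given variance.

\paragraph{Comparison with \cite{bcmrsz}.} We keep two ingredients of that paper. One is to
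place the whole Gaussian sequence in the initial sigma-field. The other is to replace $X_n$ by
$\E[X_n\mid\cG_k^+]$, as in the proof of \cite[Lemma~4.9]{bcmrsz}; our
Lemma~\ref{lem:decouple} is a version of that short computation. We dispense with the moment
bounds for the two schemes, the blocks and the restarted process, the localization to balls,
the jointly measurable conditional random fields, and the moment and maximal inequalities of
\cite[Appendix~B]{bcmrsz}. The localization is the source of the factor $\lambda^{-1/p}$ in
\eqref{eq:old}. Gr\"onwall's lemma on each block puts a factor $\rme^{L_1}$ into $C_0(p)$, and
this disappears as well.

\paragraph{Comparison with \cite{nonconvex,zl}.} These papers treat non-convex potentials,
which our argument does not. In \cite{nonconvex} the rate $\sqrt\lambda$ is reached in $W_1$
under conditional $L$-mixing. The closest earlier simplification that we know of is due to
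Zheng and Lamperski \cite{zl}, whose averaging estimate already involves only the coefficients
of Definition~\ref{def:mixing}. They interpolate between projected versions of \eqref{eq:ula}
and \eqref{eq:sgld} by two families of partially averaged recursions, indexed by the lag. This
gives a first-moment bound of order $\Gamma\lambda\sqrt n\,\rme^{L\lambda n}$, where $L$ is a
Lipschitz constant. A further argument, based on \cite{nonconvex}, provides uniformity in time
in $W_1$. We expect that an $L^2$ version of their estimate, combined with the restarts of
\cite{bcmrsz}, would also give the exponent $1/2$ in the present setting. Our contribution is
therefore chiefly the proof, which uses no recursion besides \eqref{eq:ula} and
\eqref{eq:sgld} and is uniform in time from the outset.

\paragraph{Related ideas in stochastic approximation.} It is common to control the cross term
in a mean-square recursion by playing the slow motion of the iterates against the mixing of
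the noise. For Markovian noise, \cite{brs,sy} condition on the state one mixing time earlier.
Mitra \cite{mitra} organizes this in two steps, boundedness first and the sharp estimate
second, as we do. In those works the single cut-off lag costs a factor $\ln(1/\lambda)$. Here
each increment is paired with its own lag, so that summability of $\gamma$ suffices and nothing
is lost. This pairing is an elementary counterpart of the Poisson equation and perturbed
Lyapunov function methods \cite{bmp,ky}, and Lemma~\ref{lem:decouple} is a bound of mixingale
type \cite{mcl}.

\section{Proof of main results}\label{sec:proofs}

Assumptions~\ref{as:mix}, \ref{as:lip} and~\ref{as:mon} are in force, and $0<\lambda<\bar\lambda$.
Since $H$ and $h$ are Lipschitz, all iterates are square-integrable.

\subsection{A decoupling estimate}

Both theorems depend only on the joint law of $\theta_0$, $(\xi_n)$ and $(X_n)$. By realizing
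$(\theta_0,(\xi_n))$ on a separate factor of a product space, we may therefore suppose it
independent of $\cG_\infty\vee\cG_0^+$. Then, for each $k\in\N$, the sigma-field
\[
\cH_k:=\cG_k\vee\sigma(\theta_0,\xi_1,\xi_2,\dots)
\]
is independent of $\cG_k^+$. Observe that $\sg_k$ is $\cH_k$-measurable, whereas the entire
ULA trajectory is $\cH_0$-measurable.

\begin{lemma}\label{lem:decouple}
Let $1\leq k\leq n$, and let $V$ be a square-integrable, $\cH_k$-measurable random vector in
$\R^d$. Then
\begin{equation}\label{eq:decouple}
\big\|\E[H(V,X_n)-h(V)\mid\cH_k]\big\|_2\leq2L_2\gamma(n-k).
\end{equation}
\end{lemma}

\begin{proof}
Put $\widetilde X:=\E[X_n\mid\cG_k^+]$ and $\widetilde h(\theta):=\E[H(\theta,\widetilde X)]$.
As $\widetilde X$ is independent of $\cH_k$, we have
$\E[H(V,\widetilde X)\mid\cH_k]=\widetilde h(V)$. The conditional expectation in
\eqref{eq:decouple} thus equals
\[
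\E[H(V,X_n)-H(V,\widetilde X)\mid\cH_k]+\big(\widetilde h(V)-h(V)\big).
\]
By Assumption~\ref{as:lip}, the first term has $L^2$-norm at most
$L_2\|X_n-\widetilde X\|_2\leq L_2\gamma(n-k)$. So does the second, because
\eqref{eq:unbiased} gives $\|\widetilde h(\theta)-h(\theta)\|\leq L_2\E\|\widetilde X-X_n\|$
for every $\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Let $\Delta_n:=\sg_n-\ula_n$ and $S:=\sup_n\|\Delta_n\|_2$. Subtracting \eqref{eq:ula} from
\eqref{eq:sgld} removes the Gaussian terms:
\begin{equation}\label{eq:incr}
\Delta_0=0,\qquad\Delta_n=\Delta_{n-1}-\lambda D_n,\qquad
D_n:=H(\sg_{n-1},X_n)-h(\ula_{n-1}).
\end{equation}

\paragraph{Step 1: the increments are of order $\lambda$.} Write
\[
D_n=\big[h(\sg_{n-1})-h(\ula_{n-1})\big]+\big[H(\sg_{n-1},X_n)-h(\sg_{n-1})\big].
\]
The second bracket is $\cH_n$-measurable, so its $L^2$-norm is at most $2L_2\gamma(0)$ by
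Lemma~\ref{lem:decouple} with $k=n$. Applying \eqref{eq:contr} to the first bracket, we get
$\|\Delta_n\|_2\leq(1-a\lambda)\|\Delta_{n-1}\|_2+2\lambda L_2\gamma(0)$. Hence
\begin{equation}\label{eq:crude}
S\leq\frac{2L_2\gamma(0)}{a},\qquad\sup_{n\geq1}\|D_n\|_2\leq K:=L_1S+2L_2\gamma(0).
\end{equation}

\paragraph{Step 2: the error is of order $\sqrt\lambda$.} Now split $D_n$ the other way,
\[
D_n=\big[H(\sg_{n-1},X_n)-H(\ula_{n-1},X_n)\big]+Z_n,\qquad
Z_n:=H(\ula_{n-1},X_n)-h(\ula_{n-1}).
\]
Squaring \eqref{eq:incr} and applying Assumption~\ref{as:mon} to the bracket gives
\begin{equation}\label{eq:energy}
\|\Delta_n\|_2^2\leq(1-2a\lambda)\|\Delta_{n-1}\|_2^2+\lambda^2K^2
-2\lambda\E\ps{\Delta_{n-1}}{Z_n}.
\end{equation}
In the last term, substitute $\Delta_{n-1}=-\lambda\sum_{k=1}^{n-1}D_k$. Both $D_k$ and
$\ula_{n-1}$ are $\cH_k$-measurable. The Cauchy--Schwarz inequality and
Lemma~\ref{lem:decouple} with $V=\ula_{n-1}$ therefore yield
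\begin{equation}\label{eq:cross}
-\E\ps{\Delta_{n-1}}{Z_n}=\lambda\sum_{k=1}^{n-1}\E\big\langle D_k,\E[Z_n\mid\cH_k]\big\rangle
\leq\lambda KK',\qquad K':=2L_2\sum_{\tau\geq1}\gamma(\tau).
\end{equation}
Insert \eqref{eq:cross} into \eqref{eq:energy}. Since
$K^2+2KK'\leq(K+K')^2=(L_1S+2L_2\Gamma)^2$, we obtain
\[
\|\Delta_n\|_2^2\leq(1-a\lambda)\|\Delta_{n-1}\|_2^2+\lambda^2(L_1S+2L_2\Gamma)^2,
\]
and iteration from $\Delta_0=0$ leads to
\begin{equation}\label{eq:self}
S\leq(L_1S+2L_2\Gamma)\sqrt{\lambda/a}.
\end{equation}
By \eqref{eq:crude}, $S\leq2L_2\Gamma/a$. Using this on the right of \eqref{eq:self} proves
\eqref{eq:main}. If $\lambda\leq a/(4L_1^2)$, then $L_1\sqrt{\lambda/a}\leq1/2$, and moving the
term containing $S$ to the left gives $S\leq4L_2\Gamma\sqrt{\lambda/a}$. \qed

\subsection{Proof of Theorem~\ref{thm:sampling}}\label{sec:proof-sampling}

The triangle inequality gives
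\[
W_2(\Law(\sg_n),\pi)\leq\|\sg_n-\ula_n\|_2+W_2(\Law(\ula_n),\pi),
\]
so \eqref{eq:w2} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:ula} below. Under
\eqref{eq:tuning} we have $C_1\sqrt\lambda=\epsilon^{1+\kappa/2}/2\leq\epsilon/2$. Moreover,
as $\ln(1/\epsilon)\geq1$,
\[
a\lambda n\geq\big(1+\ln(1+2w_0)\big)\ln(1/\epsilon)\geq\ln\frac{1+2w_0}{\epsilon},
\]
whence $w_0\rme^{-a\lambda n}\leq\epsilon/2$. \qed

\appendix

\section{A technical result}\label{sec:app}

The next lemma and its proof are due to Dalalyan \cite[Theorem~1]{dal}, who has a slightly
smaller numerical constant. The data play no role in it.

\begin{lemma}\label{lem:ula}
Let $U$ be $a$-strongly convex with $L_1$-Lipschitz gradient, and let $\|\theta_0\|_2<\infty$.
For $0<\lambda<\bar\lambda$ and $n\in\N$,
\[
W_2(\Law(\ula_n),\pi)\leq(1-a\lambda)^nw_0+\frac{2L_1}{a}\sqrt{d\lambda}.
\]
\end{lemma}

\begin{proof}
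Couple $\theta_0$ with $Y_0\sim\pi$ so that $\|\theta_0-Y_0\|_2=w_0$. Let $B$ be a Brownian
motion independent of this pair, and let $Y$ be the resulting stationary solution of
\eqref{eq:sde}. Run \eqref{eq:ula} with $\xi_n:=(B_{n\lambda}-B_{(n-1)\lambda})/\sqrt\lambda$.

Since $h$ is Lipschitz and $\rme^{-U}$ has Gaussian decay, integration by parts gives
$\int\|h\|^2\,\rmd\pi=\int\operatorname{div}h\,\rmd\pi\leq L_1d$. Thus, for
$0\leq t\leq\lambda<2/L_1$,
\[
\|Y_t-Y_0\|_2\leq t\sqrt{L_1d}+\sqrt{2dt}\leq2\sqrt{2dt}.
\]
The sequence $(Y_{n\lambda})_{n\in\N}$ obeys the recursion in \eqref{eq:ula} up to the
additive remainder
\[
R_n:=\int_{(n-1)\lambda}^{n\lambda}\big(h(Y_{(n-1)\lambda})-h(Y_t)\big)\,\rmd t.
\]
By stationarity, $\|R_n\|_2\leq L_1\int_0^\lambda2\sqrt{2dt}\,\rmd t\leq2L_1\sqrt d\,\lambda^{3/2}$.
Now \eqref{eq:contr} implies
\[
\|\ula_n-Y_{n\lambda}\|_2\leq(1-a\lambda)\|\ula_{n-1}-Y_{(n-1)\lambda}\|_2
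+2L_1\sqrt d\,\lambda^{3/2}.
\]
Iterating proves the lemma, because $Y_{n\lambda}\sim\pi$.
\end{proof}

\end{document}
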